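# Global strong solutions and uniqueness for a three-dimensional compressible power-law-Oldroyd–B fluid with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Pokorný constructed weak solutions for a compressible Oldroyd–B fluid whose viscous stress has growth exponent $r\ge\frac52$ and enforces $|\operatorname{div}u|<1/b$. They left open the existence of strong solutions, even for short times. We work on the three-dimensional torus, with $r=\frac52$ and $b$ larger than an absolute constant. We prove that arbitrary smooth admissible data generate a strong solution for all times, and that it is the only weak solution. No smallness or symmetry of the data is assumed, and the threshold for $b$ does not depend on the data. Without polymers, the result holds for $\frac{11}5\le r\le\frac52$.

## 1 Introduction

Dilute polymer solutions are commonly described by the Oldroyd–B model. Barrett, Lu and Süli [1] obtained its compressible version from a kinetic description:

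$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\tag{1.1}$$

$$\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla p(\varrho)-\operatorname{div}\mathbb S=\operatorname{div}\mathbb P+\varrho f,\tag{1.2}$$

$$\partial_t\eta+\operatorname{div}(\eta u)=\varepsilon\Delta\eta,\tag{1.3}$$

$$\partial_t\mathbb T+\operatorname{Div}(u\,\mathbb T)-\nabla u\,\mathbb T-\mathbb T\,\nabla^{T}u=\varepsilon\Delta\mathbb T+\frac{k}{2\lambda}\eta\,\mathbb I-\frac1{2\lambda}\mathbb T.\tag{1.4}$$

Here $\varrho$ is the density, $u$ the velocity, $\eta$ the polymer number density, $\mathbb T$ the extra stress, and $\mathbb P=\mathbb T-(kL\eta+\zeta\eta^2)\mathbb I$.

For a Newtonian stress $\mathbb S$, weak solutions were constructed in [1] in two dimensions. To reach three dimensions, Lu and Pokorný [16] used the constitutive law of Feireisl, Liao and Málek [8]:

$$\mathbb S=2\mu_0(1+|\mathbb D^du|^2)^{\frac{r-2}2}\mathbb D^du+\Lambda'(\operatorname{div}u)\,\mathbb I.\tag{1.5}$$

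The tensor $\mathbb D^du$ is the traceless symmetric gradient, and the convex potential $\Lambda$ blows up at $\pm1/b$. Weak solutions exist for $r\ge\frac{11}5$ without polymers [8], and for $r\ge\frac52$ with them [16]. A weak-strong uniqueness theorem is also proved in [16], but the existence of a strong solution is left open there.

For a class of compressible non-Newtonian fluids, strong solutions are known locally in time [12]. The classical global results for Newtonian fluids need small data or small energy [17, 10], two dimensions [21], or a bulk viscosity that is large depending on the data [5]. For the three-dimensional compressible Navier–Stokes system, smooth solutions can blow up [18].

The aim of this paper is to prove global existence and uniqueness of strong solutions of (1.1)–(1.5) for data of any size. There are two obstacles. The law (1.5) has no effective viscous flux in the usual sense, and the bulk viscosity $\Lambda''$ may take any value in $[0,\infty)$. Moreover, even for incompressible fluids the available theory gives continuity of $\nabla u$ in the plane [7], but only partial regularity in space [19].

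We overcome these obstacles with three estimates for the stationary problem:

1. A decay estimate for the incompressible system, proved by a weighted energy inequality with explicit constants, in the spirit of Cordes [4] and Koshelev [13].
2. A BMO bound for $\nabla u$ that does not involve the density. It also shows that the logarithm of the shear viscosity has small mean oscillation on small balls.
3. A weighted bound for $\nabla^2u$ that is linear in $\nabla\varrho$ and uses only $\Lambda''\ge0$.

We combine them with Hoff's material derivative estimates [9] and a logarithmic Gronwall argument of the type used in [20].

Throughout, $\Omega=(\mathbb R/2\pi\mathbb Z)^3$, the constants $\mu_0,\varepsilon,k,L,\zeta,\lambda$ are positive, and $p\in C^\infty((0,\infty))$. The function $\Lambda\in C^\infty((-\frac1b,\frac1b))$ is convex, satisfies $\Lambda(0)=\Lambda'(0)=0$, tends to $+\infty$ at the endpoints, and equals $+\infty$ outside this interval. The value of $\mu_0$ affects neither of the absolute constants below, so we take $2\mu_0=1$.

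Section 2 states the results. Section 3 contains the stationary estimates, Section 4 the construction of the solution, and Section 5 the proof of uniqueness.

## 2 Strong solution, main results

### 2.1 Weak formulation and a weighted norm

We use the periodic version of the notion of weak solution in [8, 16].

**Definition 2.1.** A weak solution on $(0,T)$ is a quadruple with

$$0<\varrho\in L^\infty((0,T)\times\Omega),\qquad u\in L^\infty(0,T;L^2)\cap L^r(0,T;W^{1,r}),\qquad|\operatorname{div}u|\le\tfrac1b,$$

and $\eta,\mathbb T\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$. It satisfies (1.1), (1.3), (1.4) and their initial conditions in distributions. For every smooth $\varphi$ and almost every $t$, it also satisfies

$$\begin{aligned}
&\Big[\int_\Omega\tfrac12\varrho|u|^2-\varrho u\cdot\varphi\Big]_0^t+\int_0^t\!\!\int_\Omega\varrho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+\Lambda(\operatorname{div}u)-\Lambda(\operatorname{div}\varphi)\\
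&\quad+\int_0^t\!\!\int_\Omega\Big((1+|\mathbb D^du|^2)^{\frac{r-2}2}\mathbb D^du+\mathbb P-p(\varrho)\mathbb I\Big):\nabla(u-\varphi)\le\int_0^t\!\!\int_\Omega\varrho f\cdot(u-\varphi).
\end{aligned}\tag{2.1}$$

For $0<\nu<\frac14$, put

$$[g]_\nu^2=\sup_{x_0\in\Omega}\int_\Omega|g(x)|^2\operatorname{dist}(x,x_0)^{-1-2\nu}\,dx.$$

Write $(g)_B$ for the mean of $g$ over a set $B$. Then

$$[g]_\nu\le C\|g\|_4,\qquad\|g-(g)_\Omega\|_{C^\nu}\le C[\nabla g]_\nu,\qquad\|gw\|_2\le C[g]_\nu\|w\|_{1,2}.\tag{2.2}$$

The first two are the inequalities of Hölder and Morrey. The third holds because the Newtonian potential of $|g|^2$ is bounded by $C[g]_\nu^2$.

### 2.2 Main results

We consider two cases:

- **(A)** $r=\frac52$, with the full system.
- **(B)** $\frac{11}5\le r\le\frac52$, with $\eta\equiv0$ and $\mathbb T\equiv0$.

**Theorem 2.2.** *There are absolute constants $b_0\ge1$ and $\nu\in(0,\frac14)$ with the following property. Assume (A) or (B), and let $b\ge b_0$. Let $f\in C^\infty([0,\infty)\times\Omega)$, and let the initial data be smooth, with $\varrho_0>0$, $|\operatorname{div}u_0|<1/b$, $\eta_0\ge0$, and $\mathbb T_0$ symmetric and positive semidefinite.*

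*Then (1.1)–(1.5) has a solution on $[0,\infty)\times\Omega$ that satisfies the equations almost everywhere. For every $T<\infty$,*

$$\begin{gathered}
\varrho,\ \varrho^{-1}\in L^\infty(0,T;C^\nu),\qquad[\nabla\varrho]_\nu\in L^\infty(0,T),\\
u\in L^\infty(0,T;W^{2,2})\cap L^1(0,T;C^{1,\nu}),\qquad\partial_tu\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}),\\
\mathbb S\in L^\infty(0,T;L^6\cap W^{1,5/3}),\qquad\eta,\mathbb T\in L^\infty(0,T;W^{1,4})\cap L^2(0,T;W^{2,2}).
\end{gathered}$$

**Theorem 2.3.** *Under the same assumptions, every weak solution with these data coincides with the solution of Theorem 2.2.*

The condition $b\ge b_0$ restricts the material only. The constant $b_0$ is independent of the data, the force, the time interval, the pressure law and the shape of $\Lambda$. In particular, the density may vary by an arbitrarily large factor.

We do not treat small $b$, exponents $r>\frac52$, or solid walls. We also do not claim that the solution is classical at every instant.

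## 3 A priori estimates

This section concerns stationary problems. We assume $2\le r\le\frac52$ and put

$$\beta=r-2\le\tfrac12,\qquad\delta=\beta/r\le\tfrac15,\qquad r'=r/(r-1).$$

### 3.1 Preliminaries

Let $\mathcal S$ be the space of traceless symmetric $3\times3$ matrices, and let $a\odot c=\frac12(a\otimes c+c\otimes a)$. Given a unit vector $n$, the subscripts $n$ and $\parallel$ denote normal and tangential components. For $A,X_1,X_2,X_3\in\mathcal S$,

$$\tfrac32|(An)_n|^2+2|(An)_\parallel|^2\le|A|^2,\qquad\Big|\sum_jX_je_j\Big|^2\le\tfrac53\sum_j|X_j|^2.\tag{3.1}$$

Both follow by duality from $|(a\odot n)^d|^2=\frac23a_n^2+\frac12|a_\parallel|^2$, where $d$ denotes the traceless part.

We make the constitutive law homogeneous by adding one coordinate:

$$D=(1,\mathbb D^du)\in\mathbb R\times\mathcal S,\qquad\mu=|D|^\beta,\qquad\sigma=\mu D,\qquad V=\sqrt\mu\,D.$$

The scalar component is discarded whenever such an element is used as a matrix. Thus $\mathbb S=\sigma+\Lambda'(\operatorname{div}u)\mathbb I$. For arbitrary elements of $\mathbb R\times\mathcal S$, we have the usual equivalences

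$$\begin{gathered}
(\sigma-\sigma')\cdot(D-D')\simeq|V-V'|^2\simeq\tfrac1r|D|^r-\tfrac1r|D'|^r-\sigma'\cdot(D-D'),\\
|\sigma-\sigma'|\simeq(|V|+|V'|)^\delta|V-V'|,\qquad|D-D'|\simeq(|V|+|V'|)^{-\delta}|V-V'|.
\end{gathered}\tag{3.2}$$

On the unit sphere, with normal $n$, we use the probability measure. A bar denotes the mean, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $g_l$ is the component of $g$ of spherical harmonic degree $l$. Tensors are expanded in Cartesian components. Define

$$\|g\|_*^2=1.66\,\|g_1\|^2+3.4\,\|g_2\|^2+5.8\sum_{l\ge3}\|g_l\|^2.$$

**Lemma 3.1.** *We have $1.021\,\|g\|_*^2\le\|\nabla_\parallel g\|_{5/3}^2$.*

*Proof.* The sharp Hardy–Littlewood–Sobolev inequality on the sphere [15, 2] states that

$$\sum_l\gamma_l^{-1}\|h_l\|^2\le\|h\|_{5/3}^2,\qquad\gamma_0=1,\quad\gamma_{l+1}=\frac{l+6/5}{l+4/5}\,\gamma_l.$$

It extends to vector-valued $h$ by Minkowski's inequality. Apply it to $h=\nabla_\parallel g$. The field $\nabla_\parallel g_l$ has components of degrees $l-1$ and $l+1$, and fields arising from different $l$ remain orthogonal in each degree. The resulting coefficient of $\|g_l\|^2$ is

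$$\frac{l(l+1)}{2l+1}\Big(\frac{l+1}{\gamma_{l-1}}+\frac l{\gamma_{l+1}}\Big).$$

It equals $\frac{56}{33}$, $\frac{39}{11}$, $\frac{459}{77}$ for $l=1,2,3$, and exceeds $7$ for $l\ge4$. ∎

**Lemma 3.2.** *Let $\pi$ be scalar and $\tau$ be $\mathcal S$-valued, with $\bar\pi=0$ and $\overline{\pi n}=\overline{\tau n}$. Then $w=5\pi n-\tau n$ satisfies*

$$0.28\|w_n\|^2+0.88\|w_\parallel\|^2\le4.5\|\pi\|_*^2+0.2\|\tau\|_*^2+0.38|\bar\tau|^2.$$

*Proof.* Both sides are invariant under $O(3)$. We may therefore treat separately the odd pairs that transform as a vector, the remaining odd pairs, and the even pairs.

*Vector component.* It suffices to consider a normalized first harmonic $Y$ and

$$\pi=aY,\qquad\tau=\tfrac32AY(n\otimes n-\tfrac13\mathbb I)+2B\,n\odot\nabla_\parallel Y.$$

Here $\|\tau\|^2=\frac32A^2+4B^2$, and the constraint reads $a=A+2B$. Write $(A,B)=a(0.4,0.3)+c(2,-1)$. The two summands have degrees $1$ and $3$, with squared norms $0.6a^2$ and $10c^2$. The left side of the claim is

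$$0.28(4.6a-2c)^2+1.76(0.3a-c)^2.$$

The right side exceeds it by $1.586a^2+6.208ac+8.72c^2\ge0$.

In the other two cases we use the following fact. Let $q$ be a quadratic form with $0\le q\le M\|\cdot\|^2$, and suppose $q\le M_1\|\cdot\|^2$ on the range of an orthogonal projection $\Pi$. If $0<c_1\le c_2$, then

$$\frac{M_1}{c_1}+\frac{M-M_1}{c_2}\le1\quad\Longrightarrow\quad q(\tau)\le c_1\|\Pi\tau\|^2+c_2\|\tau-\Pi\tau\|^2.\tag{3.3}$$

Indeed, if $q=\|R\cdot\|^2$, the operator $c_2^{-1}RR^*+(c_1^{-1}-c_2^{-1})R\Pi R^*$ has norm at most one.

*Remaining odd pairs.* Now $\pi$ has degrees at least $3$. Since $\frac{25}{4.5\cdot5.8}+\frac1{0.39}<\frac1{0.28}$, the left side is at most $4.5\|\pi\|_*^2+q(\tau)$, where

$$q(\tau)=0.39\|(\tau n)_n\|^2+0.88\|(\tau n)_\parallel\|^2.$$

By (3.1) we can take $M=0.44$. The degree one part is $(\tau_1)_{ij}=T_{ijk}n_k$, and all traces of $T$ vanish. Let $T^s$ be its full symmetrization. The fourth and sixth moments of $n$ give

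$$\|\tau_1\|^2=\tfrac13|T|^2,\qquad\|(\tau_1n)_n\|^2=\tfrac2{35}|T^s|^2,\qquad\|(\tau_1n)_\parallel\|^2=\tfrac1{30}|T|^2+\tfrac3{70}|T^s|^2.$$

Hence $M_1=(6\cdot0.39+8\cdot0.88)/35=0.268$ is admissible. Apply (3.3) with $c_1=0.332$ and $c_2=1.16$.

*Even pairs.* Since $\frac{25}{4.5\cdot3.4}+\frac1{0.52}<\frac1{0.28}$, the same reduction holds with $0.52$ in place of $0.39$. Again $M=0.44$. On constant tensors we can take $M_1=0.246>\frac2{15}\cdot0.52+\frac15\cdot0.88$. Apply (3.3) with $c_1=0.38$ and $c_2=0.68$. ∎

The next lemma handles an arbitrary nonnegative bulk viscosity. Let $\|\cdot\|_{(\nu)}$ be the norm of $L^2(\mathbb R^3,|x|^{-1-2\nu}dx)$. The weight belongs to $A_2$, so Calderón–Zygmund operators are bounded on this space.

**Lemma 3.3.** *The following holds for all sufficiently small $\nu>0$. Let $v\in C_c^\infty(\mathbb R^3;\mathbb R^3)$, let $\mathbb G$ be $\mathcal S$-valued, and suppose*

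$$\operatorname{div}(\mathbb D^dv+\mathbb G+s\mathbb I+\mathbb H)=0,\qquad s\,(\operatorname{div}v-e)\ge0,$$

*where $\mathbb G,s,\mathbb H,e$ have finite weighted norms. Then*

$$\begin{aligned}
\|\mathbb D^dv\|_{(\nu)}&\le4.95\|\mathbb G\|_{(\nu)}+C\|\mathbb H\|_{(\nu)}+C\|e\|_{(\nu)},\\
\|\nabla v\|_{(\nu)}+\|s\|_{(\nu)}&\le C\big(\|\mathbb G\|_{(\nu)}+\|\mathbb H\|_{(\nu)}+\|e\|_{(\nu)}\big).
\end{aligned}$$

*Proof.* For $|\xi|=1$, put $E(\xi)=\sqrt{3/2}\,(\xi\otimes\xi-\frac13\mathbb I)$. Let $\Pi(\xi)$ be the orthogonal projection of $\mathcal S$ onto $\xi\odot\xi^\perp$. We use the same letters for the corresponding Fourier multipliers.

First let $\mathbb H=0$ and $e=0$. With $y=\sqrt{2/3}\operatorname{div}v$ and $\phi=E^*\mathbb G$, the equation gives

$$\mathbb D^dv=Ey-\Pi\mathbb G,\qquad y+\sqrt{3/2}\,s=-\phi.$$

Since $sy\ge0$, we have $|y+\frac12\phi|\le\frac12|\phi|$ and $|s|\le|\phi|$ pointwise. Put $\mathcal P=\Pi+\frac12EE^*$. Then

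$$\mathbb D^dv=-\mathcal P\mathbb G+E(y+\tfrac12\phi).$$

The symbols $E,E^*,\mathcal P$ have norm at most one. We bound them as multipliers of $\dot H^1(\mathbb R^3_\xi)$ by Hardy's inequality $\|g/|\xi|\|_2\le2\|\nabla g\|_2$.

The two tangential derivatives of $E$ are orthogonal to each other and to $E$, and have length $\sqrt3$. Thus $E$ and $E^*$ have norms at most $5$ and $1+2\sqrt3<5$ on $\dot H^1$.

The angular derivatives of $\mathcal P$ are the commutators $[L_j,\mathcal P-\frac12]$, where the $L_j$ generate rotations on $\mathcal S$. Since $\sum_j|L_jA|^2=6|A|^2$ and $\|\mathcal P-\frac12\|\le\frac12$, the norm of $\mathcal P$ on $\dot H^1$ is at most $1+2\sqrt6$.

The Fourier transform identifies our weighted space with $\dot H^{-1/2-\nu}$. Interpolation and duality therefore give the first estimate with constant

$$(1+2\sqrt6)^{1/2+\nu}+\tfrac12\,5^{1+2\nu}.$$

This is less than $4.93$ at $\nu=0$. Nonzero $\mathbb H$ and $e$ add only Calderón–Zygmund transforms of these fields to the identities above. Finally, $\nabla v$ is such a transform of $\mathbb D^dv$. ∎

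We also use the conjugation estimate of Coifman, Rochberg and Weiss [3]. If $\mathcal Q$ is a Calderón–Zygmund operator and $\|\psi\|_{BMO}$ is small enough, then

$$\|\mathcal Qg-e^{-\psi}\mathcal Q(e^\psi g)\|_{(\nu)}\le C\|\psi\|_{BMO}\|g\|_{(\nu)}.\tag{3.4}$$

Indeed, $z\mapsto e^{-z\psi}\mathcal Qe^{z\psi}$ is analytic and bounded for $|z|\le c/\|\psi\|_{BMO}$, because the corresponding weights lie uniformly in $A_2$.

### 3.2 Decay for the incompressible problem

For a ball $B$, put $\mathcal E(B)=\big(|V-(V)_B|^2\big)_B^{1/2}$.

**Proposition 3.4.** *There are absolute constants $\alpha_0>0$ and $C$ such that every weak solution $u\in W^{1,r}(B_1)$ of*

$$\operatorname{div}\sigma=\nabla\pi,\qquad\operatorname{div}u=0$$

*satisfies $\mathcal E(B_\vartheta)\le C\vartheta^{\alpha_0}\mathcal E(B_1)$ for $0<\vartheta<1$.*

*Proof.* It is known that $V\in W^{1,2}_{loc}$; see [6]. Hence $D\in W^{1,2}_{loc}$ and $\sigma,\pi\in W^{1,5/3}_{loc}$.

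**Step 1: a flux identity.** We have $\Delta D=2\operatorname{sym}\nabla\operatorname{div}D$ and $\operatorname{div}\operatorname{div}D=0$. For any constant $K$, it follows that

$$\operatorname{div}\big(\sigma\cdot\nabla D+(K\pi\mathbb I-2\sigma)\operatorname{div}D\big)=\nabla\sigma\cdot\nabla D+(K-2)\nabla\pi\cdot\operatorname{div}D.\tag{3.5}$$

To justify the product rules, truncate $\pi$ at height $j$ and multiply $\sigma$ and the truncated pressure by a cutoff $\chi(|V|/M)$. The resulting functions belong to $W^{1,2}_{loc}$. The extra terms are bounded by $C(1+j/M)|\nabla V|^2\mathbf 1_{\{|V|\ge M\}}$. Let $M\to\infty$ and then $j\to\infty$.

Put $t=\log|x|$ and $n=x/|x|$, and denote $\partial_t$ by a dot. Means and norms now refer to the sphere of radius $e^t$. Set

$$U=|V|,\qquad m=\|U\|,\qquad\ell=1.3,$$

$$D_1=\frac V{\max(U^\delta,\,m^\delta/\ell)},\qquad D_2=D-D_1,\qquad\Sigma=|\bar D_1|^\beta\bar D_1,$$

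$$\tau=\sigma-\Sigma,\qquad\tilde\pi=\pi-\bar\pi,\qquad w=5\tilde\pi n-\tau n.$$

The field $D_2$ is supported in the set $G=\{U^\delta<m^\delta/\ell\}$, where the viscosity is comparatively small.

Adding constants to $\sigma$ and $\pi$ does not change the flux in (3.5) through a sphere. With $K=10$ we therefore obtain

$$\dot\Phi+\Phi=\mathcal B,\tag{3.6}$$

where

$$\Phi=\langle\tau,\dot D\rangle+2\langle w,|x|\operatorname{div}D\rangle,\qquad\mathcal A=|x|^2\,\overline{\nabla\sigma\cdot\nabla D},\qquad\mathcal B=\mathcal A+8|x|^2\,\overline{\nabla\pi\cdot\operatorname{div}D}.$$

We next remove all derivatives from $D_2$. Define

$$\Psi_0=\tfrac1r\overline{|D|^r}-\tfrac1r|\bar D_1|^r-\Sigma\cdot\bar D_2,\qquad\Psi=\Psi_0+2\langle w,D_2n\rangle.$$

Convexity gives $\Psi_0\ge0$. Using $\overline{|x|\operatorname{div}J}=(\partial_t+2)\overline{J\cdot n}$ and $|x|\partial_jn=e_j-n_jn$, we find

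$$\Phi=\dot\Psi+\mathcal R,\qquad\mathcal R=2\langle w,|x|\operatorname{div}D_1+3D_2n\rangle+\sum_{i=1}^4\mathcal R_i,\tag{3.7}$$

where

$$\begin{aligned}
\mathcal R_1&=2\,\overline{\tau:D_2},&\mathcal R_2&=-10\langle|x|\nabla\tilde\pi,D_2n\rangle,\\
\mathcal R_3&=2\sum_j\langle|x|(\partial_j\sigma)n,D_2e_j\rangle,&\mathcal R_4&=\langle\dot\Sigma,D_2-2(D_2n\odot n)^d\rangle.
\end{aligned}$$

In Steps 2–4 we prove that, on almost every sphere and for $0\le\gamma\le3$,

$$\mathcal R-\gamma\Psi\le\mathcal B-c\mathcal A,\qquad c\mathcal A\le\mathcal B\le C\mathcal A,\qquad|\mathcal R|+|\Psi|\le C\mathcal A,\tag{3.8}$$

with an absolute $c>0$. All terms have the same homogeneity, so we normalize $m=1$ on the sphere under consideration.

**Step 2: estimates without derivatives.** Put $\kappa=U^\delta$, $s_1=\|U-\bar U\|$ and $s_2=\|V-\bar V\|$. Then $s_1\le s_2$, and

$$\|(1-U)_+\|\le\|1-\bar UU\|=s_1,\qquad\overline{|U^2-1|}\le\|U-1\|\,\|U+1\|=2s_1.$$

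On $G$ we have $U\le\ell^{-5}<0.27$, and

$$\delta|D_1|\le0.0701,\qquad|D_2|\le U^{4/5}-1.3U\le0.032(1-U).\tag{3.9}$$

The last inequality follows from $\max_U(U^{4/5}-1.268U)=0.2(0.8/1.268)^4<0.032$. In particular, $\|D_2\|\le0.032s_1$.

Convexity of $\sinh$ on $[0,\infty)$ gives $U|\kappa-\kappa^{-1}|\le\delta|U^2-1|$. Consequently,

$$|\bar\sigma-\bar D_1|\le0.4s_1,\qquad|\bar V-\bar D_1|\le\frac{0.4s_1}{1+1/\ell}\le0.23s_1.$$

Since $y=|\bar D_1|\le1$, we have

$$|\bar D_1-\Sigma|\le y(1-\sqrt y)\le\min\{\tfrac4{27},\tfrac12(1-y)\}\le0.27s_2.$$

For $s_2\ge0.55$, use the first entry of the minimum. For $s_2<0.55$, use the second, together with $1-|\bar V|=1-\sqrt{1-s_2^2}\le0.3s_2$. Thus $|\bar\tau|\le0.4s_1+0.27s_2$, and

$$0.38|\bar\tau|^2\le0.102s_1^2+0.069s_2^2.\tag{3.10}$$

The same estimates and (3.2) give $\Psi_0\le Cs_2^2$.

**Step 3: estimates of the remainder.** Let $X_j=\kappa|x|\partial_jD$. Write $X_j=Z_j+O_j$, where $Z_j$ is parallel and $O_j$ is orthogonal to $V$. Set

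$$Y=X+\beta Z,\qquad H=\sum_jX_je_j,\qquad z=\sum_jZ_je_j,\qquad P=H+\beta z,\qquad H'=H+\tfrac\beta2z\mathbf 1_G.$$

For $Y$, the subscripts $n$ and $\parallel$ refer to the direction of differentiation. We have

$$|x|\nabla\sigma=\kappa Y,\qquad|x|\nabla\pi=\kappa P,\qquad|x|\nabla V=X+\tfrac\beta2Z,$$

$$\mathcal B=\overline{|O|^2+(1+\beta)|Z|^2+8P\cdot H}.$$

Moreover,

$$|x|\operatorname{div}D_1=\frac{H'}{\max(\kappa,1/\ell)}-\delta\dot m\,D_1n\,\mathbf 1_G,\qquad|\dot m|\le\|\dot U\|.$$

Put $\Theta=(3-\gamma)D_2-\delta\dot mD_1\mathbf 1_G$. By (3.9), $\|\Theta\|\le0.096s_1+0.0701\|\dot U\|$, so

$$15\|\Theta\|^2\le0.19s_1^2+0.275\|\dot U\|^2.$$

Drop the term $-\gamma\Psi_0\le0$. Young's inequality and (3.1) give

$$\mathcal R-\gamma\Psi\le0.28\|w_n\|^2+0.88\|w_\parallel\|^2+7.2\|H'_n\|^2+2\|H'_\parallel\|^2+15\|\Theta\|^2+\sum_i|\mathcal R_i|.\tag{3.11}$$

Here we used $\frac{\ell^2}{7.2}+\frac2{45}<0.28$ and $\frac{\ell^2}2+\frac1{30}<0.88$.

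The equation implies $\overline{\tilde\pi n}=\overline{\tau n}$, so Lemma 3.2 applies. Let $\omega^2=\frac56$ on $G$ and $\omega=1$ elsewhere. Since $\overline{\kappa^{10}}\le1$,

$$\|\kappa/\omega\|_{10}^2\le\big(1+(1.2^5-1)\ell^{-10}\big)^{1/5}<1.021.$$

Lemma 3.1, Hölder's inequality and (3.10) now yield

$$0.28\|w_n\|^2+0.88\|w_\parallel\|^2\le4.5\|\omega P_\parallel\|^2+0.2\|\omega Y_\parallel\|^2+0.102s_1^2+0.069s_2^2.\tag{3.12}$$

For the terms $\mathcal R_i$ we use (3.1), (3.9) and three observations:

- On $G$, we have $|\tau|\le1+U\le1.74(1-U)$.
- If $g$ is supported in $G$, then $\|\kappa(g-\bar g)\|^2\le\|g-\bar g\|^2+\bar g^2\,\overline{\kappa^2}\le\|g\|^2$. We apply this to $g=(D_2n)_n$.
- We have $|\dot\Sigma|\le1.5(1.3+0.0701)\|Y_n\|$, and the map $A\mapsto A-2(An\odot n)^d$ has norm one.

They give

$$\begin{aligned}
|\mathcal R_1|&\le0.112s_1^2,\\
|\mathcal R_2|&\le0.32s_1\big(\tfrac23\|P_n\|^2+0.3\|P_\parallel\mathbf 1_G\|^2\big)^{1/2}\le0.4\|P_n\|^2+0.18\|P_\parallel\mathbf 1_G\|^2+0.043s_1^2,\\
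|\mathcal R_3|&\le0.0403s_1\|Y\mathbf 1_G\|\le0.03\|Y\mathbf 1_G\|^2+0.014s_1^2,\\
|\mathcal R_4|&\le0.066s_1\|Y_n\|\le0.17\|Y_n\|^2+0.007s_1^2.
\end{aligned}$$

The total coefficient of $s_1^2$ is $0.468$. Apply the Poincaré inequality $\|g-\bar g\|^2\le\frac12\|\nabla_\parallel g\|^2$ of the unit sphere to $U$ and $V$. We conclude that $\mathcal R-\gamma\Psi$ is at most the mean of

$$\begin{aligned}
\mathcal M={}&0.2|Y|^2+0.24(1+\tfrac\beta2)^2|Z|^2+0.035|X+\tfrac\beta2Z|^2\\
&+7.2|H'_n|^2+0.4|P_n|^2+2|H'_\parallel|^2+(4.5-0.57\,\mathbf 1_G)|P_\parallel|^2.
\end{aligned}$$

**Step 4: a pointwise inequality.** We claim that

$$|O|^2+(1+\beta)|Z|^2+8P\cdot H-\mathcal M\ge c|X|^2.\tag{3.13}$$

For fixed $O,Z$, the left side is concave in $\beta$, so it suffices to check $\beta=0$ and $\beta=\frac12$. At $\beta=0$ we have $P=H'=H$, and the claim is immediate.

At $\beta=\frac12$, the first line of $\mathcal M$ leaves at least $0.765|O|^2+0.6203|Z|^2$. Each $Z_j$ is a multiple of $V$, so (3.1) gives

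$$|O|^2+\tfrac14|Z|^2=|X-\tfrac32Z|^2\ge\tfrac35|H-\tfrac32z|^2,\qquad|Z|^2\ge\tfrac32|z|^2.$$

The remaining quantity is therefore at least $0.459|H-\frac32z|^2+0.643|z|^2$. Add $8P\cdot H$ and subtract the second line of $\mathcal M$. In each component, the result is bounded below by $c_1H^2+c_2Hz+c_3z^2$, with the following coefficients.

| Component | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|
| normal, outside $G$ | 0.859 | 2.223 | 1.575 |
| normal, on $G$ | 0.859 | −1.377 | 1.125 |
| tangential, outside $G$ | 1.959 | −1.877 | 0.550 |
| tangential, on $G$ | 2.529 | −2.307 | 0.568 |

In every row $c_2^2<4c_1c_3$. Since these inequalities are strict, a small multiple of $|X|^2$ can be set aside at the start. This proves (3.13) and the first two assertions of (3.8). The third follows from the bounds in Steps 2 and 3.

**Step 5: integration in the radius.** For $\alpha_0,h>0$, consider the weights

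$$\psi=\frac{|x|}{(|x|+h)^{1+2\alpha_0}},\qquad\psi_1=\psi-\dot\psi=\frac{(1+2\alpha_0)|x|^2}{(|x|+h)^{2+2\alpha_0}}.$$

They satisfy $\psi_1\le(1+2\alpha_0)\psi$ and $-2\alpha_0\le\dot\psi_1/\psi_1\le2$.

Multiply (3.6) by $\psi$, cut off between $|x|=\frac14$ and $|x|=\frac12$, and integrate by parts using (3.7). There is no contribution from the origin, because $\int e^t\mathcal A\,dt$ is finite there. With integrals in $t$ taken over $e^t<\frac14$, (3.8) gives

$$\begin{aligned}
\int\psi\mathcal B&\le\int(\psi_1\mathcal R-\dot\psi_1\Psi)+C\int_{B_{1/2}}|\nabla V|^2\\
&\le\int\psi(\mathcal B-c\mathcal A+C\alpha_0\mathcal A)+C\int_{B_{1/2}}|\nabla V|^2.
\end{aligned}$$

Fix $\alpha_0$ small and let $h\to0$. We obtain

$$\int_{B_{1/4}}|\nabla V|^2|x|^{-1-2\alpha_0}\le C\int_{B_{1/2}}|\nabla V|^2.\tag{3.14}$$

**Step 6: a Caccioppoli inequality.** Now let $m=(|V|^2)_{B_1}^{1/2}$. Choose a constant $V_0$ with $|V_0|=m$ and $\|V-V_0\|_{L^2(B_1)}\le C\mathcal E(B_1)$, and put $D_0=m^{-\delta}V_0$.

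Let $\frac12\le s<s'\le\frac34$. Use (3.5) with $K=2$, subtracting from $\sigma$ and $\pi$ their means over $B_{s'}$. Test it with a cutoff and move the derivative off $D-D_0$. Since $|\nabla\pi|\le C|\nabla\sigma|$, Poincaré's inequality and (3.2) give

$$\begin{aligned}
\int_{B_s}|\nabla V|^2&\le\frac C{(s'-s)^2}\|\nabla\sigma\|_{L^{5/3}(B_{s'})}\|D-D_0\|_{L^{5/2}(B_{s'})}\\
&\le\frac C{(s'-s)^2}\|\nabla V\|_{L^2(B_{s'})}\|V-V_0\|_{L^{5/2}(B_{s'})}.
\end{aligned}$$

Sobolev interpolation, Young's inequality and the usual iteration over radii yield $\int_{B_{1/2}}|\nabla V|^2\le C\mathcal E(B_1)^2$. Together with (3.14) and Poincaré's inequality on $B_\vartheta$, this proves the proposition. ∎

### 3.3 Estimates for the compressible problem

**Proposition 3.5.** *There are absolute constants $b_0$ and $\nu$ with the following property. Let $b\ge b_0$, and let smooth periodic functions $u,F,q$ satisfy*

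$$\operatorname{div}\mathbb S=F+\nabla q,\qquad|\operatorname{div}u|<1/b.$$

*Put $N=1+\|F\|_4$. Then, with constants independent of $q$ and $\Lambda$,*

$$\|\sigma\|_6\le C(1+\|F\|_2),\qquad\|\nabla u\|_{BMO}\le CN,\tag{3.15}$$

$$\|\nabla^2u\|_2\le C\|F+\nabla q\|_2,\qquad[\nabla^2u]_\nu\le C\big([\nabla q]_\nu+N^2\big).\tag{3.16}$$

*Proof.* Until the last step, all constants are independent of $b\ge1$.

**Step 1: comparison with an incompressible flow.** Let $B=B_R(x)$ with $R\le1$, and put

$$m(B)=(|V|^2)_B^{1/2}\ge1,\qquad\mathcal F(B)=R\,(|F|^{6/5})_B^{5/6}.$$

The field $z=\nabla\Delta^{-1}(\mathbf 1_B\operatorname{div}u)$, formed in $\mathbb R^3$, satisfies $(|\nabla z|^s)_B^{1/s}\le C_s/b$ for every finite $s$. Let $v$ solve the homogeneous incompressible problem in $B$ with boundary values $u-z$. Put $J=(|V-V_v|^2)_B^{1/2}$.

Test both equations with the solenoidal field $u-z-v$. The terms containing $q$ and $\Lambda$ disappear. By (3.2) and the inequalities of Korn and Sobolev,

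$$J^2\le\frac CbJ(m+J)^\delta+C\mathcal F\Big(J^{2/r}+\frac1b\Big).$$

Hence $J\le C(m^\delta/b+\mathcal F^{r'/2})$. Proposition 3.4, applied to $v$, provides an absolute $\vartheta\in(0,1)$ such that

$$\mathcal E_{j+1}\le\tfrac12\mathcal E_j+C_1m_j^\delta/b+C\mathcal F_j^{r'/2},$$

where the index $j$ refers to $B_{\vartheta^j}(x)$.

Since $m_j\ge1$, we have $|m_{j+1}^\delta-m_j^\delta|\le C\mathcal E_j$. For $b$ large, the numbers $y_j=\mathcal E_j-4C_1m_j^\delta/b$ thus satisfy

$$y_{j+1}\le\tfrac34y_j+C\mathcal F_j^{r'/2}.\tag{3.17}$$

Testing the equation on $\Omega$ with the mean-free solenoidal part of $u$ gives the starting bound $\|V\|_2\le C(1+\|F\|_2)^{r'/2}$.

**Step 2: proof of (3.15).** We use the sharp maximal function, following Iwaniec [11]. By (3.17),

$$\sup_R\mathcal E(B_R(x))\le C\Big(\|V\|_2+\sup_Rm(B_R(x))^\delta+\sup_R\mathcal F(B_R(x))^{r'/2}\Big).$$

The fractional maximal theorem gives $\|\sup_R\mathcal F\|_6\le C\|F\|_2$. With $s=12/r'$, the Fefferman–Stein inequality yields

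$$\|V\|_s\le C(1+\|F\|_2)^{r'/2}+C\|V\|_s^\delta.$$

Since $|\sigma|=|V|^{2/r'}$, the first estimate follows.

Next, $\mathcal F(B_R)\le CR^{1/4}N$. Thus (3.17) gives $\mathcal E_j\le Cm_j^\delta/b+C\vartheta^{j\alpha}N$ for an absolute $\alpha>0$. Compare $V$ with a constant of length $m_j$, as in Step 6 above, and use (3.2). For all $R\le1$ we get

$$\big(|D-(D)_{B_R}|\big)_{B_R}\le C\big(b^{-1}+R^\alpha N\big).\tag{3.18}$$

This proves the BMO estimate, because $\nabla u$ is a Calderón–Zygmund transform of $\mathbb D^du$. The bound (3.18) also holds for $\log\mu$, which is a Lipschitz function of $D$.

**Step 3: unweighted second derivatives.** Put $F'=F+\nabla q$. Convexity of $\Lambda$ and the equation give

$$\sum_i\partial_i\mathbb S:\nabla\partial_iu\ge\mu|\nabla D|^2,\qquad|\nabla\Lambda'(\operatorname{div}u)|+|\nabla\mathbb S|\le C(\mu|\nabla D|+|F'|).\tag{3.19}$$

Differentiate the equation and test with $\chi^2(\partial_iu-c_i)$. Korn's inequality for $\mathbb D^d$ yields

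$$\int\chi^2|\nabla^2u|^2\le C\int\mu|\nabla\chi|^2|\nabla u-c|^2+C\int\chi^2|F'|^2.$$

The choice $\chi=1$ proves the first part of (3.16). A local cutoff and (3.15) give

$$\int_{B_R}|\nabla^2u|^2\le CRN^2\|\mu\|_\infty+C\int_{B_{2R}}|F'|^2.\tag{3.20}$$

**Step 4: small balls.** Fix a centre, taken to be $0$, and let $R_0=(bN)^{-1/\alpha}$. We claim that

$$\int_{B_{R_0/4}}\frac{|\nabla^2u|^2}{|x|^{1+2\nu}}\le C\int_{B_{R_0}}\frac{|F'|^2}{|x|^{1+2\nu}}+\frac C{R_0^{1+2\nu}}\int_{B_{R_0}}|\nabla^2u|^2.\tag{3.21}$$

Rescale by $u\mapsto R_0^{-1}u(R_0\,\cdot)$, so that $R_0=1$, and denote the right side by $\mathcal D^2$.

The derivative of the deviatoric stress with respect to $\mathbb D^du$ has eigenvalues between $\mu$ and $(1+\beta)\mu$. Write it as $\mu'(I+\mathcal K)$, with $\mu'=(1+\frac\beta2)\mu$ and $\|\mathcal K\|\le\frac15$. For $v=\partial_iu-(\partial_iu)_{B_1}$, the differentiated equation reads $\operatorname{div}(\mu'Z_0)=0$, where

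$$Z_0=(I+\mathcal K)\mathbb D^dv+s\mathbb I-\frac{F'\otimes e_i}{\mu'},\qquad s=\frac{\Lambda''(\operatorname{div}u)}{\mu'}\operatorname{div}v.$$

We have $s\operatorname{div}v\ge0$, and (3.19) gives $|Z_0|\le C(|\nabla^2u|+|F'|)$.

Let $\psi$ be $\log\mu-(\log\mu)_{B_1}$ multiplied by a cutoff supported in $B_{3/4}$ and equal to one on $B_{1/2}$. By (3.18), $\|\psi\|_{BMO(\mathbb R^3)}\le C/b$. Take $\chi\in C_c^\infty(B_{1/2})$ equal to one on $B_{1/4}$, and define

$$g=e^\psi Z_0\nabla\chi,\qquad Z=\chi Z_0-e^{-\psi}\nabla\Delta^{-1}g.$$

Then $\operatorname{div}(e^\psi Z)=0$ in $\mathbb R^3$.

For large $b$, the John–Nirenberg inequality bounds $e^{\pm\psi}$ in $L^6(B_1)$. Hence $\|g\|_{3/2}\le C\mathcal D$. Since $g$ is supported in an annulus, $\nabla\Delta^{-1}g$ lies in $L^3$, is bounded near $0$, and is $O(|x|^{-2})$ at infinity, each with bound $C\mathcal D$. It follows that

$$Z=(I+\mathcal K)\mathbb D^d(\chi v)+\chi s\mathbb I+\mathbb H,\qquad\|\mathbb H\|_{(\nu)}\le C\mathcal D.$$

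Let $\mathcal Q=\nabla\Delta^{-1}\operatorname{div}$. Since $\mathcal Q(e^\psi Z)=0$, (3.4) gives $\|\mathcal QZ\|_{(\nu)}\le Cb^{-1}\|Z\|_{(\nu)}$. Apply Lemma 3.3 to the divergence-free tensor $Z-\mathcal QZ$, with $\mathbb G=\mathcal K\mathbb D^d(\chi v)$ and $e=v\cdot\nabla\chi$. We obtain

$$\|\mathbb D^d(\chi v)\|_{(\nu)}\le0.99\|\mathbb D^d(\chi v)\|_{(\nu)}+C\mathcal D+Cb^{-1}\|Z\|_{(\nu)},$$

$$\|Z\|_{(\nu)}+\|\nabla(\chi v)\|_{(\nu)}\le C\|\mathbb D^d(\chi v)\|_{(\nu)}+C\mathcal D+Cb^{-1}\|Z\|_{(\nu)}.$$

Fix $\nu\le\alpha/2$, less than $\frac14$ and small enough for Lemma 3.3. Then choose $b_0$ large enough to absorb the terms containing $b^{-1}$. This proves (3.21).

**Step 5: conclusion.** Combine (3.21) with (3.20) at the dyadic radii above $R_0$. Since $\|\mu\|_\infty\le C(1+[\nabla^2u]_\nu)^{1/2}$ by (2.2), we get

$$[\nabla^2u]_\nu^2\le C[F']_\nu^2+CR_0^{-2\nu}N^2(1+[\nabla^2u]_\nu)^{1/2}.$$

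Here $R_0^{-2\nu}\le bN$. Young's inequality completes the proof of (3.16). ∎

## 4 Construction of a strong solution

### 4.1 Construction of approximate solutions

We need an approximation that leaves the stationary operator unchanged. We therefore relax the inertia. Write

$$D_t=\partial_t+u\cdot\nabla,\qquad d=\operatorname{div}u,\qquad G=\operatorname{div}\mathbb P+\varrho f.$$

For $0<\theta<1$, keep (1.1), (1.3) and (1.4), and replace (1.2) by

$$D_tv=a,\qquad a=\frac{u-v}\theta,\qquad\varrho a+\nabla p(\varrho)-\operatorname{div}\mathbb S=G.\tag{4.1}$$

Let $a_0$ be given by the last equation evaluated at the initial data. We set $v(0)=u_0-\theta a_0$, so that $u(0)=u_0$.

The last equation in (4.1) is a strongly monotone elliptic system for $u$ in terms of $\mathcal U=(\varrho,v,\eta,\mathbb T)$. Near the initial state, the implicit function theorem solves it as a map $W^{j,2}\to W^{j+1,2}$, for $j\ge3$. Monotonicity makes this map Lipschitz from $L^2$ to $W^{1,2}$. The usual iteration for the transport and heat equations then gives a local smooth solution. It preserves $\eta\ge0$ and $\mathbb T=\mathbb T^T\ge0$.

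This solution can be continued as long as the quantity

$$\|u\|_{C^{1,\nu}}+\|\Lambda'(d)\|_\infty+\|\mathcal U\|_\infty+\|\varrho^{-1}\|_\infty\tag{4.2}$$

stays bounded. To see this, differentiate the elliptic system $j$ times. Each term of $\nabla^j\mathbb S$ other than the leading one contains at least two derivatives of $\nabla u$ as factors. Split $\nabla u$ into a mollification and a uniformly small remainder. The Gagliardo–Nirenberg inequalities bound these terms in $L^2$ by an arbitrarily small multiple of $\|u\|_{j+1,2}$, plus a constant. Hence

$$\|u\|_{j+1,2}\le C(1+\|\mathcal U\|_{j,2}).$$

The standard commutator estimates now give $\frac d{dt}\|\mathcal U\|_{j,2}^2\le C(1+\|\mathcal U\|_{j,2}^2)$, which proves the continuation criterion.

### 4.2 Estimates independent of $\theta$

Fix $T<\infty$ and write $\dot u=D_tu=a+\theta D_ta$. We work on the largest interval $[0,T_*)\subset[0,T]$ on which the smooth solution exists and

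$$\int_0^t\|\dot u-a\|_2^2\le1.\tag{4.3}$$

Constants may depend on $T$, the data and the constitutive laws, but not on $\theta$ or $T_*$.

**Energy.** Since $|d|<1/b$, the functions $\varrho$, $\varrho^{-1}$ and $\eta$ are bounded. Test (4.1) with $u=v+\theta a$ and add half the trace of (1.4). This gives

$$\frac d{dt}\int\tfrac12(\varrho|v|^2+\operatorname{Tr}\mathbb T)+\theta\int\varrho|a|^2+\int\mathbb S:\nabla u\le C+\int\varrho f\cdot(v+\theta a).$$

Thus $v$ is bounded in $L^\infty L^2$ and $\nabla u$ in $L^rL^r$.

In case (A), test (1.4) with $|\mathbb T|^{s-2}\mathbb T$ for $s\ge2$. As in [14, 16], the stretching term is controlled by

$$\int|\nabla u|\,g^2\le\iota\|g\|_{1,2}^2+C_\iota\|\nabla u\|_{5/2}^{5/2}\|g\|_2^2,\qquad\iota>0,\tag{4.4}$$

here with $g=|\mathbb T|^{s/2}$. Hence $\mathbb T$ is bounded in $L^\infty L^s$ for every finite $s$. Taking $s=2$ and testing (1.3) with $\eta$ also bounds $\nabla\mathbb T$, $\nabla\eta$ and $G$ in $L^2L^2$.

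**The total stress.** Put

$$F=\varrho a-G,\qquad\pi=p(\varrho)-\Lambda'(d),\qquad\mathbb Z=\sigma-\pi\mathbb I.$$

Proposition 3.5 applies at each time with $q=p(\varrho)$. Since $\nabla\pi=\operatorname{div}\sigma-F$, it also bounds $\pi-(\pi)_\Omega$ in $L^6$.

Because $\int d=0$, each of the sets $\{d\le\frac1{2b}\}$ and $\{d\ge-\frac1{2b}\}$ occupies at least a third of $\Omega$. On the first, $\pi$ is bounded below, and on the second it is bounded above. This controls the mean of $\pi$. Therefore

$$\|\mathbb Z\|_6+\|\pi\|_6+\|\nabla u\|_{6(r-1)}^{r-1}\le C(1+\|F\|_2).\tag{4.5}$$

We have $\|\nabla u\|_{12/5}\le\|\nabla u\|_{11/5}^{22/25}\|\nabla u\|_{36/5}^{3/25}$ and $r\ge\frac{11}5$. Consequently,

$$\begin{aligned}
\int|\mathbb Z||\nabla u|^2&\le C(1+\|F\|_2)^{6/5}\|\nabla u\|_{11/5}^{44/25}\\
&\le\iota\|F\|_2^2+C_\iota(1+\|\nabla u\|_r^{2r}).
\end{aligned}\tag{4.6}$$

**First material derivative estimate.** Test (4.1) with $\dot u$ and use $\nabla\dot u=D_t\nabla u+(\nabla u)^2$. With $W=\frac1r|D|^r+\Lambda(d)-p(\varrho)d$, we obtain

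$$\frac d{dt}\int\Big(W+\frac\theta2\varrho|a|^2\Big)+\int\varrho|a|^2=\int\Big(Wd+\varrho p'(\varrho)d^2-\mathbb Z:(\nabla u)^2+G\cdot\dot u\Big).$$

Apply (4.3) and (4.6). Gronwall's lemma, with the integrable coefficient $1+\|\nabla u\|_r^r$, yields

$$\sup_t\|u\|_{1,r}+\int_0^{T_*}\|a\|_2^2\le C.\tag{4.7}$$

In case (A), the field $u$ is now bounded in $L^\infty L^6$ and $\nabla u\,\mathbb T$ in $L^\infty L^2$. Testing (1.3) and (1.4) with $-\Delta\eta$ and $-\Delta\mathbb T$ bounds $\eta$ and $\mathbb T$ in $L^\infty W^{1,2}\cap L^2W^{2,2}$. In both cases,

$$\sup_t\|G\|_2+\int_0^{T_*}\big(\|D_t\mathbb P\|_2^2+\||\mathbb P||\nabla u|\|_2^2\big)\le C.\tag{4.8}$$

**Second material derivative estimate.** Apply $\partial_t+\operatorname{div}(u\,\cdot)$ to the last equation of (4.1). With $\mathbb Y=\mathbb Z+\mathbb P$, we get

$$\varrho D_ta=\operatorname{div}\big(D_t\mathbb Y+d\,\mathbb Y-\mathbb Y\nabla^Tu\big)+\varrho D_tf.$$

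We test this with $\dot u$. The deviatoric stress satisfies

$$D_t\sigma:\nabla\dot u\ge\tfrac12|\mathbb D^d\dot u|^2-C\mu|\nabla u|^4.$$

For the spherical part, put $Q=\operatorname{Tr}(\nabla u)^2$, so that $\operatorname{div}\dot u=D_td+Q$. Since $\Lambda''\ge0$ and $D_tp(\varrho)$ is bounded,

$$-\int D_t\pi\operatorname{div}\dot u\ge-C\int|D_td|-\frac d{dt}\int\pi Q+\int\pi(D_tQ+Qd).$$

Here $|D_tQ|\le C|\nabla u|(|\nabla\dot u|+|\nabla u|^2)$. No upper bound for $\Lambda''$ is needed.

By (4.6)–(4.8), the function $y=\frac12\int\varrho|a|^2-\int\pi Q+C$ is comparable to $1+\|a\|_2^2$ if $C$ is large. By (4.5),

$$\int\big((1+|\mathbb Z|^2)(1+|\nabla u|^2)+\mu|\nabla u|^4\big)\le Cy^2.$$

We arrive at

$$y'+\theta\int\varrho|D_ta|^2+c\|\nabla\dot u\|_2^2\le Cy^2+h(t),$$

where $\int h\le C$ by (4.3) and (4.8). Since $\int y\le C$ by (4.7), Gronwall's lemma gives

$$\sup_t\|a\|_2^2+\int_0^{T_*}\big(\|\dot u\|_{1,2}^2+\theta\|D_ta\|_2^2\big)\le C.\tag{4.9}$$

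In particular, the integral in (4.3) is at most $C\theta$, which is less than $\frac12$ for small $\theta$.

By (4.5), $u$ is now bounded in $L^\infty W^{1,6}$. Thus (1.3) and (1.4) are heat equations with right sides bounded in $L^\infty L^2$. This bounds $\eta$ and $\mathbb T$ in $L^\infty W^{1,4}$. The identity $\theta D_ta+a=\dot u$ gives

$$\theta\frac d{dt}\|\varrho^{1/6}a\|_6+\|\varrho^{1/6}a\|_6\le\|\varrho^{1/6}\dot u\|_6.$$

Hence $N=1+\|F\|_4$ satisfies

$$\int_0^{T_*}N^2\le C,\qquad\sup_tN\le C(\theta).\tag{4.10}$$

**The density gradient.** The field $g=\nabla\log\varrho$ solves $D_tg=-\nabla^Tu\,g-\nabla d$. If $x_0(t)$ is a particle trajectory, the weight $\psi=\operatorname{dist}(x,x_0(t))^{-1-2\nu}$ satisfies $|D_t\psi|\le C\|\nabla u\|_\infty\psi$. Estimate $\int|g|^2\psi$ and take the supremum over trajectories. For $Y=[g]_\nu$, this gives

$$Y(t)\le Y(0)+C\int_0^t\big(\|\nabla u\|_\infty Y+[\nabla^2u]_\nu\big).$$

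Proposition 3.5 and the logarithmic interpolation inequality between BMO and $C^\nu$ yield

$$[\nabla^2u]_\nu\le C(Y+N^2),\qquad\|\nabla u\|_\infty\le CN\log(e+Y+N).\tag{4.11}$$

Therefore

$$Y(t)\le C+C\int_0^tN^2(e+Y)\log(e+Y).$$

By (4.10), $Y$ is bounded. Using (3.16) once more, we conclude that

$$\sup_t\big([\nabla\varrho]_\nu+\|u\|_{2,2}\big)+\int_0^{T_*}\|u\|_{C^{1,\nu}}\le C.\tag{4.12}$$

For fixed $\theta$, (4.10) and (4.11) also bound $\|u\|_{C^{1,\nu}}$ uniformly in time. The equation $\nabla\pi=\operatorname{div}\sigma-F$ then bounds $\pi$, and hence $\Lambda'(d)$, in $L^\infty$. The first equation of (4.1) bounds $v$. Thus (4.2) stays bounded and (4.3) stays strict. For all small $\theta$, the approximate solution therefore exists on $[0,T]$ and satisfies the estimates above.

### 4.3 Limit passage $\theta\to0^+$

The estimates bound the time derivatives of $\varrho,u,\eta,\mathbb T$ in $L^2L^2$. By the Aubin–Lions lemma, a subsequence converges, uniformly for $\varrho,\eta,\mathbb T$, and in $C([0,T];W^{1,5})$ for $u$.

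The functions $\Lambda'(d)$ are bounded in $L^\infty L^6$, and $|\Lambda'|\to\infty$ at $\pm1/b$. Hence the limit satisfies $|d|<1/b$ almost everywhere, and the stresses converge to (1.5).

Since $a-\dot u\to0$ in $L^2L^2$, the limit solves (1.1)–(1.5), with $\dot u\in L^\infty L^2\cap L^2W^{1,2}$. The remaining bounds in Theorem 2.2 follow from (4.12), (3.19) and lower semicontinuity. A diagonal argument as $T\to\infty$ completes the proof of Theorem 2.2. ∎

Testing (1.2) with $u-\varphi$ and using the convexity of $\Lambda$ shows that this solution satisfies Definition 2.1.

## 5 Weak-strong uniqueness

We use the relative energy method, as in [16]. Since the hypotheses on the strong solution there differ from the regularity obtained here, we give the argument.

Let tildes denote the solution of Theorem 2.2, and let $(\varrho,u,\eta,\mathbb T)$ be a weak solution with the same data. Put

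$$w=u-\tilde u,\qquad\hat\varrho=\varrho-\tilde\varrho,\qquad\hat\eta=\eta-\tilde\eta,\qquad\hat{\mathbb T}=\mathbb T-\tilde{\mathbb T}.$$

Because $u\in L^1W^{1,r}$ has bounded divergence, bounded solutions of its continuity equation are renormalized. In particular, $\varrho$ is bounded away from zero.

**Density.** We have

$$\partial_t\hat\varrho+\operatorname{div}(\hat\varrho u)=-w\cdot\nabla\tilde\varrho-\tilde\varrho\operatorname{div}w.$$

By the last inequality of (2.2), the right side has $L^2$ norm at most $C\|w\|_{1,2}$. Renormalization gives, for any $\iota>0$,

$$\frac d{dt}\|\hat\varrho\|_2^2\le\iota\|w\|_{1,2}^2+C_\iota\|\hat\varrho\|_2^2.\tag{5.1}$$

**Polymer variables.** This step is needed only in case (A). There $u\in L^{5/2}L^{15}$, while interpolation gives $\eta,\mathbb T\in L^{10}L^{30/13}\cap L^{10/3}L^{10/3}$. Hence $u\eta$ and $u\mathbb T$ belong to $L^2L^2$, and $\nabla u\,\mathbb T\in L^{10/7}L^{10/7}$.

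Energy tests in (1.3) and (1.4) are therefore justified. In particular, the maximum principle shows that $\eta$ is bounded. Test the difference equations with $\hat\eta$ and $\hat{\mathbb T}$. Using (4.4) and the boundedness of $\tilde\eta$ and $\tilde{\mathbb T}$, we obtain

$$\frac d{dt}\big(\|\hat\eta\|_2^2+\|\hat{\mathbb T}\|_2^2\big)\le\iota\|\nabla w\|_2^2+C\|w\|_2^2+C_\iota\big(1+\|\nabla u\|_{5/2}^{5/2}\big)\big(\|\hat\eta\|_2^2+\|\hat{\mathbb T}\|_2^2\big).\tag{5.2}$$

**Velocity.** We may take $\varphi=\tilde u$ in (2.1) by mollification, using Jensen's inequality for the term containing $\Lambda$. Add the continuity equation tested with $\frac12|\tilde u|^2$, and subtract the strong momentum equation tested with $w$. The bulk contribution

$$\Lambda(\operatorname{div}u)-\Lambda(\operatorname{div}\tilde u)-\Lambda'(\operatorname{div}\tilde u)\operatorname{div}w$$

is nonnegative. Put $g=f-\partial_t\tilde u-\tilde u\cdot\nabla\tilde u$, which belongs to $L^2L^6$. Monotonicity and Korn's inequality give

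$$\begin{aligned}
\frac12\int_\Omega\varrho|w(t)|^2+c\int_0^t\|\nabla w\|_2^2\le{}&\int_0^t\big(\|\hat\varrho\|_2\|g\|_3\|w\|_6+C\|\nabla\tilde u\|_\infty\|w\|_2^2\big)\\
&+C\int_0^t\big(\|\hat\varrho\|_2+\|\hat\eta\|_2+\|\hat{\mathbb T}\|_2\big)\|\nabla w\|_2.
\end{aligned}\tag{5.3}$$

Integrate (5.1) and (5.2), add them to (5.3), and absorb the terms containing $\nabla w$. The function

$$E=\|w\|_2^2+\|\hat\varrho\|_2^2+\|\hat\eta\|_2^2+\|\hat{\mathbb T}\|_2^2$$

then satisfies

$$E(t)\le C\int_0^t\big(1+\|\nabla\tilde u\|_\infty+\|g\|_3^2+\|\nabla u\|_r^r\big)E.$$

The coefficient is integrable, so $E\equiv0$. This proves Theorem 2.3. ∎

## References

1. J. W. Barrett, Y. Lu, E. Süli, Existence of large-data finite-energy global weak solutions to a compressible Oldroyd-B model, *Commun. Math. Sci.* 15 (2017).
2. W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality, *Ann. of Math.* 138 (1993).
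3. R. Coifman, R. Rochberg, G. Weiss, Factorization theorems for Hardy spaces in several variables, *Ann. of Math.* 103 (1976).
4. H. O. Cordes, Über die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen, *Math. Ann.* 131 (1956).
5. R. Danchin, P. B. Mucha, Compressible Navier–Stokes system: large solutions and incompressible limit, *Adv. Math.* 320 (2017).
6. L. Diening, P. Kaplický, $L^q$ theory for a generalized Stokes system, *Manuscripta Math.* 141 (2013).
7. L. Diening, P. Kaplický, S. Schwarzacher, Campanato estimates for the generalized Stokes system, *Ann. Mat. Pura Appl.* 193 (2014).
8. E. Feireisl, X. Liao, J. Málek, Global weak solutions to a class of non-Newtonian compressible fluids, *Math. Methods Appl. Sci.* 38 (2015).
9. D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995).
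10. X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier–Stokes equations, *Comm. Pure Appl. Math.* 65 (2012).
11. T. Iwaniec, Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators, *Studia Math.* 75 (1983).
12. M. Kalousek, V. Mácha, Š. Nečasová, Local-in-time existence of strong solutions to a class of the compressible non-Newtonian Navier–Stokes equations, *Math. Ann.* 384 (2022).
13. A. Koshelev, *Regularity Problem for Quasilinear Elliptic and Parabolic Systems*, Lecture Notes in Math. 1614, Springer, 1995.
14. O. Kreml, M. Pokorný, P. Šalom, On the global existence for a regularized model of viscoelastic non-Newtonian fluid, *Colloq. Math.* 139 (2015).
15. E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983).
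16. Y. Lu, M. Pokorný, Weak solutions and weak-strong uniqueness for a compressible power-law-Oldroyd–B fluid model, arXiv:2510.10096.
17. A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, *J. Math. Kyoto Univ.* 20 (1980).
18. F. Merle, P. Raphaël, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid II: singularity formation, *Ann. of Math.* 196 (2022).
19. G. A. Seregin, Partial regularity for solutions to the modified Navier–Stokes equations, *Zap. Nauchn. Sem. POMI* 259 (1999).
20. Y. Sun, C. Wang, Z. Zhang, A Beale–Kato–Majda blow-up criterion for the 3-D compressible Navier–Stokes equations, *J. Math. Pures Appl.* 95 (2011).
21. V. A. Vaigant, A. V. Kazhikhov, On the existence of global solutions of two-dimensional Navier–Stokes equations of a compressible viscous fluid, *Siberian Math. J.* 36 (1995).
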